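\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{The Simes test for dependent chi-squared statistics: an iterated logarithm bound and asymptotic validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Simes test is often applied to dependent chi-squared statistics, although its validity under arbitrary Gaussian dependence is an open question. The general bound on its size, for $m$ tests at nominal level $\alpha$, is of order $\alpha\log m$. We reduce this to order $\alpha\log\log m$ for every family of chi-squared tests of linear hypotheses in a Gaussian model, whatever the dependence and the degrees of freedom. We also prove that the size is at most $\alpha\{1+o(1)\}$ in two regimes: when $\alpha(\log\log m)^2$ tends to zero, and at any fixed level $\alpha\le1/5$ when the smallest number of degrees of freedom is large compared with $(\log m)^3$. The bounds are explicit. They carry over to the Hochberg and Hommel procedures and lead to a bound on the false discovery rate. A counterexample shows that the factor $\log m$ reappears for other seminorms of a Gaussian vector. The exact Simes inequality is not proved.
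\end{abstract}

\noindent\textbf{Keywords.} Chi-squared test; Convexity; False discovery rate; Multiple testing; Multivariate gamma distribution; Simes inequality.

\section{Introduction}

Many studies test a large number of overlapping linear hypotheses on the same data. Examples are groups of linked genetic markers, sets of regression coefficients and neighbouring windows of a signal. Each hypothesis yields a chi-squared statistic, and these statistics are dependent in ways that the analyst does not choose. The test of Simes (1986) rejects the global null hypothesis when the ordered $p$-values satisfy $p_{(k)}\le k\alpha/m$ for some $k$. It underlies the procedures of Hochberg (1988) and Hommel (1988), and under the global null its size is the false discovery rate of the procedure of Benjamini \& Hochberg (1995).

The size is exactly $\alpha$ under independence. From simulations with normal and chi-squared statistics, Simes conjectured that the test remains conservative for a wide class of dependent statistics. This holds under positive dependence conditions (Sarkar, 1998; Benjamini \& Yekutieli, 2001), which chi-squared statistics need not satisfy. Without any assumption on the dependence, the sharp bound is $\min\{1,\alpha\sum_{k\le m}k^{-1}\}$ (Hommel, 1983).

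Recent work concerns one degree of freedom, that is, two-sided normal tests. Dobriban (2026) showed that the Benjamini--Hochberg procedure can exceed its level when some hypotheses are false. Under the global null, Zhang (2026) proved the exact inequality for all covariances at levels below an unspecified cutoff depending on $m$, as well as for three tests at level $0.05$ and for large systems with sparse covariance. Wei (2026, Theorem 3.4) bounded the size, for $\alpha\le1/8$, by $\alpha\{1+C(\alpha D)^{1/3}\}$. Here $D$ is the smaller of $\log(2m)$ and $\omega^2+\log(1/\alpha)$, and $\omega$ is the expected largest absolute statistic.

Our aim is to bound the size for arbitrary degrees of freedom and arbitrary dependence. To our knowledge, no improvement on the order of Hommel's bound was available in this generality. For one degree of freedom, our result replaces $\log m$ by $(\log\log m)^2$ in the worst case of Wei's bound; his bound remains better when $\omega$ is small. We fall short of the exact inequality, and our constants are too large to be of numerical use at conventional levels.

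The proof divides the rejection event among the individual tests, as in Benjamini \& Yekutieli (2001). It then varies one statistic along a line with the rest of the data fixed, a device also used by Fithian \& Lei (2022). The additional ingredient is that $-\log p_j$ is a convex function of the data. A test that loses significance far along such a line must have been even more significant near its start, where the data are typical. The harm done by these tests is therefore controlled by the tail of the Simes statistic itself.

\section{Notation, tests and basic properties}

Let $Y=\mu+W$, where $W$ is standard normal in $\R^N$. For $j=1,\dots,m$, let $\Pi_j$ be the orthogonal projection on a subspace of dimension $d_j\ge1$. No relation among these subspaces is assumed. The hypothesis $\Pi_j\mu=0$ is tested with the statistic $|\Pi_jY|^2$. When it is true, the $p$-value is
\begin{equation}\label{chi}
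p_j=\exp\{-E_j(W)\},\qquad E_j(w)=h_j(|\Pi_jw|),\qquad h_j(x)=-\log\Pa(\chi^2_{d_j}>x^2).
\end{equation}
After whitening, this covers all likelihood ratio tests of linear hypotheses on a normal mean with known covariance. It also covers the multivariate chi-squared laws formed from the diagonal of a Wishart matrix.

Define the Simes statistic by
\[
M(w)=\sup_{u\in\R}\ \frac{e^u}{m}\,\#\{j:E_j(w)\ge u\},\qquad\mbox{so that}\quad M(W)=\max_{k\le m}\frac{k}{m\,p_{(k)}} .
\]
The size of the test is $P(\alpha)=\Pa\{M(W)\ge1/\alpha\}$. The definition of $M$ and an integration give, for every real $u$,
\begin{equation}\label{tails}
\frac1m\,\#\{j:E_j(w)\ge u\}\le M(w)e^{-u},\qquad \frac1m\sum_{j=1}^m\{E_j(w)-u\}_+\le M(w)e^{-u}.
\end{equation}
Throughout we write $\ell_m=\log(3+\log m)$.

\section{Size bounds and asymptotic properties}

\subsection{Assumptions}

Our first result uses only two features of (\ref{chi}). In this section $W$ may be any random vector in $\R^N$, with $p_j=\exp\{-E_j(W)\}$.

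\medskip
\noindent{\it Assumption} 1. Each function $E_j:\R^N\to[0,\infty)$ is convex.

\medskip
\noindent{\it Assumption} 2. For each $i$, the variable $E_i(W)$ is standard exponential. There are random vectors $(A_i,B_i)$, independent of $E_i(W)$, and a continuous, strictly increasing function $x_i$ on $(0,\infty)$ such that the path
\[
w_i(t)=A_i+x_i(t)B_i
\]
almost surely satisfies $E_i\{w_i(t)\}=t$ for all $t>0$, and $W=w_i\{E_i(W)\}$.

\medskip
Both assumptions hold for chi-squared tests. The density of $|\Pi_jW|$ is log-concave, so $h_j$ is convex and increasing, which gives Assumption 1. For Assumption 2, take
\begin{equation}\label{rays}
A_i=W-\Pi_iW,\qquad B_i=\Pi_iW/|\Pi_iW|,\qquad x_i=h_i^{-1}.
\end{equation}
One-sided normal tests also satisfy the assumptions, with $B_i$ a fixed unit vector, and may be mixed with chi-squared tests in the same family.

\subsection{The global test}

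\begin{proposition}\label{main}
Let Assumptions 1 and 2 hold.
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$, we have $P(\alpha)\le1600\,\ell_m\,\alpha$.
\item[(ii)] If $\alpha\ell_m^2\le10^{-6}$, then
\[
P(\alpha)\le\alpha\left\{1+433\,(\alpha\ell_m^2)^{1/3}\right\}.
\]
\end{itemize}
\end{proposition}

Neither bound involves $N$, the degrees of freedom or the relative position of the subspaces. Since independent tests have size $\alpha$, the largest size over all families of $m$ chi-squared tests is asymptotic to $\alpha$ as $\alpha\to0$, even if $m$ grows like $\exp[\exp\{o(\alpha^{-1/2})\}]$.

\subsection{Multiple testing procedures}

We now allow some of the hypotheses to be false. Nothing is required of their $p$-values.

\begin{proposition}\label{multiple}
Suppose that the $p$-values of the true hypotheses satisfy Assumptions 1 and 2. Then the familywise error rates of the Hochberg and Hommel procedures obey the bounds of Proposition \ref{main}. The false discovery rate of the Benjamini--Hochberg procedure at level $\alpha$ is at most
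\[
\alpha\left\{2400\,\ell_m+5\log(1/\alpha)\right\}.
\]
\end{proposition}

The last bound uses the link between the false discovery rate and the Simes statistic of the true hypotheses found by Su (2018). The corresponding bound of Benjamini \& Yekutieli (2001) for arbitrary dependence is of order $\alpha\log m$.

\section{Tests with many degrees of freedom}

We return to the model (\ref{chi}). When $d_i$ is large, the direction $B_i$ in (\ref{rays}) is nearly orthogonal to any vector determined by $A_i$. The other statistics can then decrease only slowly along the path $w_i$, and the level no longer needs to tend to zero.

\begin{proposition}\label{largedf}
In the model (\ref{chi}), let $d=\min_jd_j$. If $\alpha\le1/5$ and $d\ge256\log^3(2m)$, then
\[
P(\alpha)\le\alpha\left[1+57\left\{\frac{\log^3(2m)}{d}\right\}^{1/4}\right].
\]
\end{proposition}

Thus the Simes test is asymptotically valid at every fixed level up to $1/5$ when $\log m=o(d^{1/3})$, uniformly over all configurations of the subspaces.

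\section{An illustration with maximum statistics}

Chi-squared tests have symmetric convex acceptance regions, and such regions are positively correlated under a centred Gaussian law (Royen, 2014). One might expect this to explain the preceding results. It does not, as the following Gaussian analogue of Hommel's extremal example shows.

\begin{proposition}\label{counter}
Let $\alpha\in(0,1)$ and $m=2^n$, with $n\ge1$. There are a dimension $N$ and statistics $T_j=\max_{a\le N}c_{ja}|W_a|$, with $c_{ja}\ge0$ and $W$ standard normal, for which the Simes test based on the exact $p$-values has size at least $1-\exp(-n\alpha/3)$.
\end{proposition}

For general seminorms, then, Hommel's bound has the right order, and the size can approach one at any fixed level.

\section{Concluding remarks}

The logarithmic correction for arbitrary dependence is of the wrong order for chi-squared tests, and asymptotically no correction is needed in the regimes of Propositions \ref{main}(ii) and \ref{largedf}. Whether $P(\alpha)\le\alpha$ always holds in the model (\ref{chi}) remains open. We have no example showing that the factor $\ell_m$ is necessary.

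Assumptions 1 and 2 alone cannot give the exact inequality, since they allow negatively correlated one-sided tests, for which it fails (Hochberg \& Rom, 1995). Our results also require a known covariance, because Assumption 1 fails for $F$ statistics.

\appendix
\section*{Appendix: proofs}

We begin with a construction common to Propositions \ref{main} and \ref{largedf}. Fix $\delta\in(0,1/2]$, and put
\[
\lambda=1/\alpha,\qquad\lambda_0=\lambda e^{-\delta},\qquad t_-=\log\lambda-2\delta,\qquad t_+=\log(m\lambda).
\]
In both applications $t_->1$. Write $[y]=\min\{1,\max(0,y)\}$, and set $k(v)=[1+v/\delta]$ and $c(y)=[\delta^{-1}\log(y/\lambda_0)]$. Define
\[
L(u,w)=\frac{e^u}{m}\sum_{j=1}^mk\{E_j(w)-u\},\qquad Q(u,w)=c\Big\{\sup_{v\le u}L(v,w)\Big\}.
\]
The function $L$ is continuous in $u$ and at most $e^u$, so the supremum is attained. The function $Q$ is continuous and nondecreasing in $u$, and vanishes for $u\le\log\lambda_0$. Finally, let
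\[
S_i=\int_0^\infty e^{-t}\int_{-\infty}^{t+\delta}e^u\,Q\{du,w_i(t)\}\,dt,
\]
which is a function of $(A_i,B_i)$.

\begin{lemma}\label{reduction}
Under Assumption 2, $P(\alpha)\le\alpha e^\delta m^{-1}\sum_i\E(S_i)$. Moreover, fix $i$ and $(A_i,B_i)$, and suppose that a function $g\ge0$ satisfies
\begin{equation}\label{persist}
Q\{t_1+2\delta,w_i(t_2)\}\ge Q\{t_1+\delta,w_i(t_1)\}-\delta^{-1}g(t_1)(t_2-t_1)
\end{equation}
whenever $t_-<t_1<t_+$ and $t_2>t_1$. Then
\[
S_i\le e^\delta(1+\delta)\Big\{1+\delta^{-1}\int_{t_-}^{t_+}g(t)\,dt\Big\}.
\]
\end{lemma}

\begin{proof}
Since $k(v)=1$ for $v\ge0$, the measure $Q(du,W)$ has total mass one when $M(W)\ge\lambda$. This measure is carried by points at which $L$ equals its running maximum and is at least $\lambda_0$. As $k\le1$ and $k(v)=0$ for $v\le-\delta$,
\[
1\{M(W)\ge\lambda\}\le\frac1{\lambda_0}\int L(u,W)\,Q(du,W)\le\frac1{m\lambda_0}\sum_{i=1}^m\int_{-\infty}^{E_i(W)+\delta}e^u\,Q(du,W).
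\]
Taking expectations, and conditioning the $i$th term on $(A_i,B_i)$, proves the first claim.

For the second, abbreviate $Q\{u,w_i(t)\}$ to $Q(u,t)$. Put $\psi(t)=Q(t+\delta,t)$ for $t>0$ and $\psi(t)=0$ otherwise. We have $\psi(t)=0$ for $t\le t_-$. For $t\ge t_+$, test $i$ alone gives $L\{t_+,w_i(t)\}\ge\lambda$, so $Q(u,t)=1$ for all $u\ge t_+$. Hence $\psi=1$ on $[t_+,\infty)$. Setting $g=0$ outside $(t_-,t_+)$, we see that
\[
Q(t_1+2\delta,t_2)\ge\psi(t_1)-\delta^{-1}g(t_1)(t_2-t_1)
\]
for every real $t_1$ and every $t_2>\max(t_1,0)$. Fubini's theorem gives
\[
S_i=e^\delta\int_0^\infty e^{-s}\int_0^\infty\{\psi(t)-Q(t+\delta-s,t)\}\,dt\,ds .
\]
Take $t_2=t$ and $t_1=t-s-\delta$. The inner integral is at most
\[
\int_0^\infty\{\psi(t)-\psi(t-s-\delta)\}\,dt+\frac{s+\delta}{\delta}\int g=(s+\delta)\Big(1+\frac1\delta\int g\Big),
\]
because the first integral telescopes. Integration over $s$ completes the proof.
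\end{proof}

The next lemma is the only place where Assumption 1 is used in the proof of Proposition \ref{main}. Set
\[
y_0=\tfrac12\delta\lambda e^{-2\delta-1},\qquad Z(y)=\{1+\log(y/y_0)\}\,1(y>y_0).
\]

\begin{lemma}\label{convex}
Under Assumptions 1 and 2, for every $t_0\in(0,1]$, condition (\ref{persist}) holds with $g(t)=Z(M_0)/(t-1)$, where $M_0=M\{w_i(t_0)\}$.
\end{lemma}

\begin{proof}
For $r=0,1,2$, write $E_j^r=E_j\{w_i(t_r)\}$ and $L_r(u)=L\{u,w_i(t_r)\}$. Put
\[
\tau=\frac{x_i(t_2)-x_i(t_1)}{x_i(t_1)-x_i(t_0)},\qquad\sigma_j=E_j^1-E_j^0 .
\]
The three points $w_i(t_r)$ lie in this order on a line, so convexity gives
\begin{equation}\label{three}
E_j^2\ge E_j^1+\tau\sigma_j .
\end{equation}
For $j=i$, this implies $\tau\le(t_2-t_1)/(t_1-1)$.

Let $v$ maximize $L_1$ over $(-\infty,t_1+\delta]$. We may assume that $L_1(v)\ge\lambda_0$, since (\ref{persist}) is otherwise trivial. Call $j$ active if $E_j^1>v-\delta$; only active indices contribute to $L_1(v)$. The function $k$ is nondecreasing with Lipschitz constant $1/\delta$. For an active $j$ and any real $\kappa$, (\ref{three}) therefore yields
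\begin{align*}
k(E_j^2-v-\kappa\tau)&\ge k(E_j^1-v)-\frac\tau\delta(\kappa-\sigma_j)_+\\
&\ge k(E_j^1-v)-\frac\tau\delta\{E_j^0-(v-\delta-\kappa)\}_+ .
\end{align*}
Sum over the active indices and apply the second inequality of (\ref{tails}) at $w_i(t_0)$. With $\eta=M_0e^\delta/(\delta\lambda_0)=M_0/(2ey_0)$, we obtain
\begin{equation}\label{shift}
L_2(v+\kappa\tau)\ge e^{\kappa\tau}\Big\{L_1(v)-\frac\tau\delta M_0e^{\delta+\kappa}\Big\}\ge e^{\kappa\tau}(1-\tau\eta e^\kappa)L_1(v).
\end{equation}

Suppose first that $M_0\le y_0$, so that $e\eta\le1/2$. If $\tau\le\delta$, then (\ref{shift}) with $\kappa=1$ gives
\[
L_2(v+\tau)\ge e^\tau(1-\tau/2)L_1(v)\ge L_1(v).
\]
If $\tau>\delta$, every index with $\sigma_j\ge1$ has $E_j^2\ge E_j^1+\delta$. The other active indices have $E_j^0>v-\delta-1$, and by (\ref{tails}) there are at most $mM_0e^{-v+\delta+1}$ of them. Hence
\[
L_2(v+\delta)\ge e^\delta\{L_1(v)-M_0e^{\delta+1}\}\ge e^\delta(1-\delta/2)L_1(v)\ge L_1(v).
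\]
In both cases $L_2$ reaches $L_1(v)$ at a point no larger than $t_1+2\delta$. This proves (\ref{persist}) with $g=0$.

Suppose now that $M_0>y_0$, and take $\kappa=-\log(M_0/y_0)<0$. If $\tau\le1$, then (\ref{shift}) gives
\[
L_2(v+\kappa\tau)\ge e^{\kappa\tau}\{1-\tau/(2e)\}L_1(v)\ge e^{-Z(M_0)\tau}L_1(v).
\]
As a function of $\log y$, $c(y)$ is nondecreasing with Lipschitz constant $1/\delta$. Thus
\[
Q\{t_1+2\delta,w_i(t_2)\}\ge Q\{t_1+\delta,w_i(t_1)\}-Z(M_0)\tau/\delta .
\]
This also holds for $\tau>1$, when the right side is negative. The bound on $\tau$ now gives (\ref{persist}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\Gamma=\sup_{y>0}y\,\Pa\{M(W)\ge y\}$. Since $M(W)\le\max_jp_j^{-1}$, the union bound shows that $\Gamma\le m<\infty$.

Assume that $\alpha\le e^{-4}$. Then $t_-\ge3$, and
\[
\int_{t_-}^{t_+}\frac{dt}{t-1}=\log\Big(1+\frac{\log m+2\delta}{t_--1}\Big)\le\ell_m .
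\]
Lemmas \ref{reduction} and \ref{convex} give $S_i\le e^\delta(1+\delta)\{1+\ell_mZ(M_0)/\delta\}$ for every $t_0\in(0,1]$. On the event $\{E_i(W)\le1\}$, choose $t_0=E_i(W)$, so that $M_0=M(W)$. This event has probability $1-e^{-1}$ and is independent of $S_i$. Therefore
\[
\E(S_i)\le e^\delta(1+\delta)\Big[1+\frac{\ell_m\,\E\,Z\{M(W)\}}{\delta(1-e^{-1})}\Big].
\]
Since $y_0\ge\delta/(2e^2\alpha)$,
\[
\E\,Z\{M(W)\}=\Pa\{M(W)>y_0\}+\int_{y_0}^\infty\Pa\{M(W)>y\}\frac{dy}{y}\le\frac{2\Gamma}{y_0}\le\frac{4e^2\Gamma\alpha}{\delta}.
\]
As $4e^2/(1-e^{-1})<47$, we have shown that, for $\alpha\le e^{-4}$ and $0<\delta\le1/2$,
\begin{equation}\label{self}
P(\alpha)\le\alpha e^{2\delta}(1+\delta)\Big(1+\frac{47\,\Gamma\ell_m\alpha}{\delta^2}\Big).
\end{equation}

Put $\Lambda=1600\,\ell_m$. Taking $\delta=1/2$ and $\alpha=1/y$ in (\ref{self}) gives
\begin{equation}\label{crude}
y\,\Pa\{M(W)\ge y\}\le4.08+\frac{\Lambda\Gamma}{2y},\qquad y\ge\Lambda .
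\end{equation}
For $y<\Lambda$ the left side is less than $\Lambda$. Hence $\Gamma\le\max(\Lambda,4.08+\Gamma/2)$. Because $\Gamma$ is finite, it follows that $\Gamma\le\Lambda$, which is (i).

For (ii), let $\varepsilon=(\alpha\ell_m^2)^{1/3}\le0.01$ and $\delta=50\varepsilon$. The last factor in (\ref{self}) is at most $1+30.08\,\varepsilon$. On $[0,1/2]$, the convex function $e^{2\delta}(1+\delta)$ is at most $1+6.2\,\delta$ and at most $4.08$. So $P(\alpha)/\alpha\le1+310\varepsilon+123\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multiple}]
We may assume that there are $m_0\ge1$ true hypotheses. Let $M$ be their Simes statistic. If the Hochberg or Hommel procedure rejects a true hypothesis, so does the closed Simes procedure, and then $M\ge1/\alpha$. Since $\ell_{m_0}\le\ell_m$, the first claim follows.

Suppose that the Benjamini--Hochberg procedure makes $R\ge1$ rejections, of which $V$ are false. All rejected $p$-values are at most $\alpha R/m$, so (\ref{tails}) gives $V\le m_0M\alpha R/m$. Hence $V/R\le\min(1,\alpha M)$. By (\ref{crude}) and $\Gamma\le\Lambda$, the false discovery rate is at most
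\[
\alpha\int_0^{1/\alpha}\Pa(M>y)\,dy\le\alpha\Big\{\Lambda+4.08\log(1/\alpha)+\int_\Lambda^\infty\frac{\Lambda^2}{2y^2}\,dy\Big\}.
\]
The last integral equals $\Lambda/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{largedf}]
We first show that each $h=h_j$ satisfies
\begin{equation}\label{hazard}
\tfrac13h(x)^{1/2}\le h'(x)\le5h(x)^{1/2}\qquad\mbox{whenever }h(x)\ge1 .
\end{equation}
The density of $|\Pi_jW|$ is proportional to $e^{-U}$, where $U(x)=x^2/2-(d_j-1)\log x$. Its mode is $x_*=(d_j-1)^{1/2}$. Since $U''$ decreases, $U(x_*+y)\le U(x_*-y)$ for $0\le y<x_*$, and so $h(x_*)\le\log2$. Let $x=x_*+y$ with $y\ge0$. We have $1\le U''\le2$ to the right of $x_*$, and $1/h'(x)=\int_0^\infty e^{U(x)-U(x+s)}ds$. Hence
\[
\frac1{2y+2}\le\int_0^\infty e^{-2ys-s^2}ds\le\frac1{h'(x)}\le\int_0^\infty e^{-ys-s^2/2}ds\le\min\Big(\frac1y,\frac43\Big).
\]
The first inequality holds because $\int_0^\infty(2y+2s)e^{-2ys-s^2}ds=1$ and the density proportional to $e^{-2ys-s^2}$ on $(0,\infty)$ has mean less than one. Integration gives $y^2/2\le h(x)\le(y+1)^2$, and (\ref{hazard}) follows.

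Fix $i$ and use (\ref{rays}). Let $n_j=\Pi_jA_i/|\Pi_jA_i|$, with $n_j=0$ if $\Pi_jA_i=0$, and put $\xi=\max_j|\langle n_j,B_i\rangle|$. The vector $B_i$ is independent of $A_i$ and uniform on the unit sphere of a space of dimension $d_i$. Thus $\E(e^{s\langle n_j,B_i\rangle}\mid A_i)\le e^{s^2/(2d)}$ for all real $s$, and the usual maximal inequality gives
\[
\E(\xi)\le\{2\log(2m)/d\}^{1/2}.
\]
The convex function $x\mapsto|\Pi_j(A_i+xB_i)|$ has $\langle n_j,B_i\rangle$ as a subgradient at zero. Its slope on $[0,\infty)$ is therefore at least $-\xi$.

Take $\delta=\{\log^3(2m)/d\}^{1/4}\le1/4$, so that $t_-\ge\log5-1/2>1$. For $t_2>t_1>t_-$, define $E_j^r$, $L_r$ and $v$ as in the proof of Lemma \ref{convex}. We may again assume that $L_1(v)\ge\lambda_0$, and then $1\le v\le5t_1/4$. By (\ref{hazard}) and convexity,
\[
x_i(t_2)-x_i(t_1)\le3t_1^{-1/2}(t_2-t_1),
\]
and the nondecreasing function $\min(h_j,v)$ has Lipschitz constant at most $5v^{1/2}$. Consequently, for every $j$,
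\[
\min(E_j^2,v)\ge\min(E_j^1,v)-\theta,\qquad\theta=17\xi(t_2-t_1).
\]
Since $k$ is constant on $[0,\infty)$, this gives $L_2(v-\theta)\ge e^{-\theta}L_1(v)$. Hence (\ref{persist}) holds with $g=17\xi$. As $t_+-t_-\le\log(2m)$, we have $\E\int_{t_-}^{t_+}g\le25\delta^2$. Lemma \ref{reduction} yields
\[
P(\alpha)\le\alpha e^{2\delta}(1+\delta)(1+25\delta)\le\alpha(1+57\delta),
\]
because $e^{2\delta}(1+\delta)\le\min(1+4.25\,\delta,\,2.07)$ on $[0,1/4]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $q_r=\alpha2^{-r}/3$. We construct thresholds $0<s_1<\dots<s_n$ and variables $V_1,\dots,V_n$, each a multiple of a maximum of independent absolute normal variables, such that
\begin{align*}
&\Pa(V_r>s_r)=q_r,\\
&\Pa(V_{r'}>s_r)<\tfrac32q_{r'}\quad(r'>r),\qquad \Pa(V_r>s_{r+1})\le\frac{q_n}{2n}\quad(r<n).
\end{align*}
Start with $V_n=|W_1|$ and its upper $q_n$ quantile $s_n$, and proceed downwards in $r$. By continuity, any $s_r$ slightly below $s_{r+1}$ satisfies the second condition. Let $V_r$ be the maximum of $K$ independent absolute normal variables, scaled to satisfy the first condition. The unscaled maximum divided by $(2\log K)^{1/2}$ tends to one in probability as $K\to\infty$. So $V_r$ tends to $s_r$ in probability, and the third condition holds for large $K$.

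For every $r$ and every binary word $b$ of length $r$, take a copy $V_{r,b}$ of $V_r$, using disjoint sets of coordinates of $W$. Index the tests by the words $j$ of length $n$, and let $T_j$ be the maximum of $V_{r,b}$ over the $n$ nonempty prefixes $b$ of $j$. The union bound gives
\[
\Pa(T_j>s_r)\le\tfrac12q_n+q_r+\tfrac32\sum_{r'>r}q_{r'}\le3q_r=\alpha2^{-r}.
\]
If $V_{r,b}>s_r$, the $m2^{-r}$ tests with prefix $b$ all have $p$-values at most $\alpha2^{-r}$, and the Simes test rejects. These events are independent, so the size is at least
\[
1-\prod_{r=1}^n(1-q_r)^{2^r}\ge1-e^{-n\alpha/3}.\qedhere
\]
\end{proof}

\section*{References}
\begingroup
\parindent=0pt\parskip=3pt

Benjamini, Y. \& Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \textit{J. R. Statist. Soc.} B \textbf{57}, 289--300.

Benjamini, Y. \& Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \textit{Ann. Statist.} \textbf{29}, 1165--1188.

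Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fithian, W. \& Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \textit{Ann. Statist.} \textbf{50}, 3091--3118.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \textit{Biometrika} \textbf{75}, 800--802.

Hochberg, Y. \& Rom, D. (1995). Extensions of multiple testing procedures based on Simes' test. \textit{J. Statist. Plann. Inference} \textbf{48}, 141--152.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \textit{Biometrical J.} \textbf{25}, 423--430.

Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. \textit{Biometrika} \textbf{75}, 383--386.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \textit{Far East J. Theor. Statist.} \textbf{48}, 139--145.

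Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \textit{Ann. Statist.} \textbf{26}, 494--504.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \textit{Biometrika} \textbf{73}, 751--754.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\endgroup
\end{document}
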